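# Non-Hermitian Quantum Systems of Arbitrary Dimension: Time-Optimal Evolution and Its Success Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Following Bender et al., Nesterov showed that a generic two-level non-Hermitian Hamiltonian with a fixed eigenvalue gap can transform one state into another arbitrarily fast, so that no optimal Hamiltonian exists. In this paper, we solve the brachistochrone problem in arbitrary dimension for $H=H_0(t)-i\Gamma$, where the drive $H_0(t)$ and the static gain and loss $\Gamma$ have spectral widths at most $\omega$ and $\delta$. We find the shortest evolution time. For dissipative systems, we also find the largest success probability at every attainable time below the Hermitian limit. In both problems the optimum is essentially unique, time independent and two-level. In particular, a spin-flip in time $T<2/\omega$ succeeds with probability at most $(\omega T/2)^2/\ln^2(2/\omega T)$, however strong the loss, and this is asymptotically exact as $T\to0$.

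*Key words:* non-Hermitian quantum systems; quantum brachistochrone problem; quantum speed limit; postselection

## 1 Introduction

The quantum brachistochrone problem asks how fast a state $|\psi_i\rangle$ can be turned into a state $|\psi_f\rangle$ with limited resources. For Hermitian Hamiltonians of spectral width $\omega$ the answer is $\alpha/\omega$, where $|\langle\psi_i|\psi_f\rangle|=\cos(\alpha/2)$ [1, 2, 3]. Bender et al. [4] found that $\mathcal{PT}$-symmetric Hamiltonians with a fixed eigenvalue gap obey no such bound. The meaning of this effect was examined in [5, 6].

Non-Hermitian Hamiltonians describe an open system as long as no quantum jump has occurred [7]. The accelerated evolution then succeeds only with some probability. It has been observed in this form with a trapped ion [8]. A full solution of the problem should therefore give both the shortest time and the probability that a given speed-up costs.

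Assis and Fring [9] extended the effect to dissipative systems, and Nesterov [10] to the generic two-level Hamiltonian. For coupling $\omega$ and gain-loss rate $\delta$, he obtained the passage time $(2/\Omega)\arctan(\Omega/\delta)$, where $\Omega=\sqrt{\omega^2-\delta^2}$. These works restrict the motion to the plane spanned by the two states. Once the non-Hermiticity is bounded, this restriction needs justification, since additional levels or a time-dependent drive might help.

Later speed limits hold in any dimension [11, 12, 13]. Most recently, Prośniak and Życzkowski [14] solved the problem for time-dependent generators of fixed unitarily invariant norm. In our setting their result gives $T\ge\alpha/(\omega+\delta)$, but their optimal generator has a continuously rotating anti-Hermitian part. The bounds of [13] refer to the biorthogonal inner product. Hörnedal et al. [12] maximize the success rate along a prescribed trajectory, using a state-dependent generator. Optimal control of a non-Hermitian qubit is studied in [15]. To our knowledge, neither the shortest time nor the largest success probability was known for static loss in arbitrary dimension.

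In this paper, we determine both. In Section 2 we find the shortest time and the optimal Hamiltonian (Theorem 1). In Section 3 we optimize the success probability of a two-level dissipative system. In Section 4 we prove that no larger system and no time-dependent drive does better (Theorem 2), and we compare with earlier results. Section 5 contains conclusions and open problems.

## 2 Non-Hermitian quantum brachistochrone problem with static gain and loss

Consider, in a Hilbert space of finite or infinite dimension, the equation
$$
i\frac{\partial}{\partial t}|\psi\rangle=\big(H_0(t)-i\Gamma\big)|\psi\rangle .\tag{2.1}
$$
Here $H_0(t)$ and $\Gamma$ are bounded and Hermitian, $\Gamma$ is constant, and $H_0(t)$ is piecewise continuous. Statements about $H_0(t)$ refer to its points of continuity. Every bounded time-independent Hamiltonian is of this form. Denoting by $w(A)$ the difference between the largest and smallest spectral values of $A$, we impose
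$$
w(H_0(t))\le\omega,\qquad w(\Gamma)\le\delta,\qquad \omega,\delta>0.\tag{2.2}
$$

We use the ordinary inner product. Let $\psi_i,\psi_f$ be unit vectors, with phases chosen so that
$$
\langle\psi_i|\psi_f\rangle=\cos\theta,\qquad \theta=\alpha/2\in(0,\pi/2].
$$
A *transfer in time* $T$ is a solution of (2.1) with $\psi(0)=\psi_i$ and $\psi(T)$ proportional to $\psi_f$. Throughout, we write
$$
b=\omega/2,\qquad h=T/2,\qquad (\xi,\eta)=\Re\langle\xi|\eta\rangle .
$$

Subtracting from $H_0(t)$ the midpoint of its spectrum changes only the phase of $\psi(t)$. We may therefore write (2.1) as
$$
\dot\psi=(J(t)-\Gamma)\psi,\qquad J^\dagger=-J,\qquad \|J\|\le b.\tag{2.3}
$$
In particular, $(\xi,J\xi)=0$ for all $\xi$. If $\xi,\eta$ are orthonormal for $(\cdot,\cdot)$, then
$$
J\xi=b\eta\quad\Longrightarrow\quad J\eta=-b\xi ,\tag{2.4}
$$
because $(\xi,J\eta)=-b$ is an equality case of the Cauchy–Schwarz inequality.

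The usual geometric argument [1] bounds the speed at each instant separately. To exploit the constancy of $\Gamma$, we instead follow the trajectory from its midpoint in both directions. For $0\le s\le h$, let $\psi_\pm(s)$ be the unit vectors along $\psi(h\pm s)$, and let $\cos\vartheta(s)=(\psi_-,\psi_+)$. Let $\Gamma_0$ be $\Gamma$ minus the midpoint of its spectrum, so that $\|\Gamma_0\|\le\delta/2$. Then
$$
\frac{d\psi_\pm}{ds}=\pm\big[J(h\pm s)-\Gamma_0+(\psi_\pm,\Gamma_0\psi_\pm)\big]\psi_\pm .
$$
The terms $(\psi_-,\Gamma_0\psi_+)$ cancel in the derivative of the overlap, and we obtain
$$
\frac{d\cos\vartheta}{ds}=(\psi_-,J(h+s)\psi_+)-(J(h-s)\psi_-,\psi_+)+\cos\vartheta\,\big(\psi_++\psi_-,\Gamma_0(\psi_+-\psi_-)\big).\tag{2.5}
$$

In the first term we may replace $\psi_-$ by $\psi_--\cos\vartheta\,\psi_+$, whose norm is $\sin\vartheta$. Hence this term is at most $b\sin\vartheta$ in modulus, and the same holds for the second. Since $\|\psi_++\psi_-\|\,\|\psi_+-\psi_-\|=2\sin\vartheta$, the last inner product is at most $\delta\sin\vartheta$ in modulus. Thus
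$$
\frac{d\vartheta}{ds}\le\omega+\delta\cos\vartheta\qquad\text{for }0<\vartheta\le\pi/2.\tag{2.6}
$$

For a transfer, $\vartheta(0)=0$ and $\vartheta(h)\ge\theta$. We integrate (2.6) up to the first $s$ at which $\vartheta=\theta$, starting from the last preceding zero of $\vartheta$. This yields $T\ge\tau(\delta)$, where
$$
\tau(\delta)=2\int_0^{\alpha/2}\frac{d\vartheta}{\omega+\delta\cos\vartheta}=\frac4\Omega\arctan\left(\frac{\Omega}{\omega+\delta}\tan\frac\alpha4\right),\qquad\Omega=\sqrt{\omega^2-\delta^2}.\tag{2.7}
$$
For $\delta\ge\omega$, the last expression is understood by analytic continuation.

To attain the bound, let $e_\pm$ be the unit vectors along $\psi_f\pm\psi_i$, and set
$$
H_{\rm opt}=\frac i2\Big[(\omega+\delta)|e_-\rangle\langle e_+|-(\omega-\delta)|e_+\rangle\langle e_-|\Big].\tag{2.8}
$$
This Hamiltonian saturates (2.2). On the span of $e_\pm$ it is unitarily equivalent to the $\mathcal{PT}$-symmetric matrix $(\omega\sigma_x-i\delta\sigma_z)/2$, with eigenvalues $\pm\Omega/2$. For $\psi\propto\cos\chi\,e_++\sin\chi\,e_-$ it gives
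$$
\dot\chi=\tfrac12(\omega+\delta\cos2\chi),\qquad \frac{d}{dt}\ln\|\psi\|=\frac\delta2\sin2\chi .\tag{2.9}
$$
The angle $\chi$ therefore runs from $-\theta/2$ to $\theta/2$ in the time $\tau(\delta)$. By the symmetry $\chi\to-\chi$, the final norm is $1$.

Conversely, suppose that $T=\tau(\delta)$. Then $\vartheta(h)=\theta$, and on $(0,h)$ we have $0<\vartheta<\theta$ with equality in all three estimates of (2.5). With $e_\pm(s)$ the unit vectors along $\psi_+\pm\psi_-$, the equalities read
$$
J(h\pm s)\psi_\pm=\mp b\,\frac{\psi_\mp-\cos\vartheta\,\psi_\pm}{\sin\vartheta},\qquad \Gamma_0e_\pm(s)=-\frac\delta2e_\mp(s).
$$
Hence $d\psi_\pm/ds$ lie in the real plane spanned by $\psi_\pm$, and this plane does not depend on $s$. By (2.4), $J(t)$ rotates it at the rate $b$, from $\psi_i$ towards $\psi_f$. Letting $s\to h$ identifies $\Gamma_0$ on the plane, and we recover (2.8). We have proved the following.

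**Theorem 1.** *Under the constraints (2.2), in any dimension, the shortest transfer time is $\tau(\delta)$. If it is attained, the span of $\psi_i,\psi_f$ is invariant under $H_0(t)$ and $\Gamma$, and on it the Hamiltonian equals (2.8) up to a multiple of the identity. For $\alpha=\pi$, the phase of $\psi_f$ in (2.8) is arbitrary.*

Let us consider some special cases. For orthogonal states, (2.7) becomes
$$
\tau=\frac2\Omega\arctan\frac\Omega\delta\quad(\delta<\omega),\qquad \tau=\frac2\delta\quad(\delta=\omega),\qquad \tau=\frac2{|\Omega|}\tanh^{-1}\frac{|\Omega|}\delta\quad(\delta>\omega).
$$
These are the passage times computed in [10, Section 3] for a particular two-level family. By Theorem 1 they are optimal among all systems satisfying (2.2). For non-orthogonal states, the complex angle used in [10] differs from our $\alpha$.

Next, consider the setting of [10], with $H=\frac12[\lambda_0+(\mathbf r-i\mathbf d)\cdot\boldsymbol\sigma]$ and the eigenvalue constraint $|\lambda_+-\lambda_-|=\Omega$. Since $\Re(\lambda_+-\lambda_-)^2=|\mathbf r|^2-|\mathbf d|^2$, the bound $|\mathbf d|\le\delta$ implies $|\mathbf r|^2\le\Omega^2+\delta^2$. Thus the generic two-level problem has an optimum as soon as $|\mathbf d|$ is bounded. It is given by (2.7) and (2.8) with $\omega=\sqrt{\Omega^2+\delta^2}$. The vanishing time of [4, 10] is the limit $\delta\to\infty$.

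## 3 Two-level dissipative system

From now on the system has no gain, and we replace the second constraint in (2.2) by
$$
0\le\Gamma\le\delta.\tag{3.1}
$$
The success probability of a transfer is $P=\|\psi(T)\|^2$. For $T\ge\alpha/\omega$ one can achieve $P=1$, and for $T<\tau(\delta)$ there is no transfer. In this section we fix $T$ with $\tau(\delta)<T<\alpha/\omega$. In particular, $bT<\theta\le\pi/2$.

Consider a stable level with real amplitude $X$, coupled to a decaying level with real amplitude $Y$:
$$
\dot X=bY,\qquad \dot Y=-bX-\gamma Y,\qquad \gamma=2a.\tag{3.2}
$$
With $\kappa^2=a^2-b^2$, the propagator over the time $T$ is
$$
M=e^{-aT}(C+SB),\qquad B=\begin{pmatrix}a&b\\-b&-a\end{pmatrix},\qquad C=\cosh\kappa T,\quad S=\frac{\sinh\kappa T}{\kappa}.
$$
We have $\kappa^2T^2>-\pi^2/4$. In this range, the product expansions of $\cosh$ and $\sinh$ show that $C$ and $S$ are positive, with positive derivatives in $\kappa^2$. The partial fraction expansion of $\tanh$ shows that $S/C$ decreases. Hence $bS/C\le\tan bT$, and so
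$$
C\sin\theta-bS\cos\theta>0.\tag{3.3}
$$

Let $p(\varphi)=(\sin\varphi,\cos\varphi)$. Then $Mp(\varphi)=\Re z\;p(\varphi)+\Im z\;p(\varphi+\pi/2)$, where
$$
z=e^{-aT}\big(C+ibS-aSe^{-2i\varphi}\big).
$$
As $\varphi$ varies, $z$ describes a circle. The state is turned through the angle $\theta$ with final norm $q$ when $z=qe^{i\theta}$. Using $C^2-\kappa^2S^2=1$, we find that this point is on the circle if and only if
$$
q^2-2e^{-aT}Dq+e^{-2aT}=0,\qquad D=C\cos\theta+bS\sin\theta .\tag{3.4}
$$
For $D\ge1$ the larger root is
$$
q(a)=e^{-aT}\big(D+\sqrt{D^2-1}\big).\tag{3.5}
$$

The function $\tau$ decreases from $\alpha/\omega$ to $0$, so there is a unique $a_0\in(0,\delta/2)$ with $\tau(2a_0)=T$. At $a=a_0$, the brachistochrone (2.9), multiplied by $e^{-at}$, solves (3.2) with $\varphi=\chi+\pi/4$. Its final norm is $e^{-aT}$, so (3.4) gives $D(a_0)=1$. Since $D'(a)>0$ for $a>0$, the condition $D\ge1$ is equivalent to $a\ge a_0$. Moreover, $q'(a)\to+\infty$ as $a\downarrow a_0$.

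For $a\ge a_0$, let $p(\varphi_0)$ be the initial state corresponding to (3.5). The outward normal to the circle at $qe^{i\theta}$ is $\nu=-e^{-2i\varphi_0}$, and
$$
aS\,\nu e^{-i\theta}=\sqrt{D^2-1}+i(C\sin\theta-bS\cos\theta).
$$
By (3.3), $\nu=e^{i(\theta+\beta)}$, where $\beta$ is continuous in $a$, equals $\pi/2$ at $a_0$, and lies in $(0,\pi/2)$ for $a>a_0$. We take $\varphi_0=(\pi-\theta-\beta)/2$, which lies in $(0,\pi/2)$ for $a>a_0$.

For $a>a_0$ the normal line meets the real axis at a point $k>0$:
$$
qe^{i\theta}=k+r\nu,\qquad k=\frac{q\sin\beta}{\sin(\theta+\beta)},\qquad r=\frac{q\sin\theta}{\sin(\theta+\beta)}.
$$
It follows that
$$
r^2=q^2-2kq\cos\theta+k^2,\qquad q-k\cos\theta=r\cos\beta>0.\tag{3.6}
$$
It also follows that $(M-k)p(\varphi_0)=r\,p(\pi-\varphi_0)$. For the solution of (3.2) starting at $p(\varphi_0)$, this means
$$
X(T)=(k+r)X(0),\qquad Y(T)=(k-r)Y(0).\tag{3.7}
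$$
Below we write $\tilde X(t)=X(T-t)$ and $\tilde Y(t)=Y(T-t)$.

To compute $q'(a)$, freeze $k$ and put $F(a,\varphi)=|z-k|^2=|(M-k)p(\varphi)|^2$. Since $z-k$ is normal to the circle, $\partial_\varphi F=0$ at $\varphi_0$. Along $\varphi_0(a)$ we have $F=q^2-2kq\cos\theta+k^2$, whence $\partial_aF=2r\cos\beta\,q'(a)$.

On the other hand, the generator $A$ of (3.2) satisfies $A^{\mathsf T}=\sigma_zA\sigma_z$, and $p(\pi-\varphi_0)=\sigma_zp(\varphi_0)$. Therefore
$$
\partial_aF=2r\,\sigma_zp(\varphi_0)\cdot\int_0^Te^{A(T-t)}\begin{pmatrix}0&0\\0&-2\end{pmatrix}e^{At}p(\varphi_0)\,dt=4r\int_0^TY\tilde Y\,dt .
$$
Comparing the two expressions, we obtain
$$
\cos\beta\;q'(a)=4\int_0^hY\tilde Y\,dt.\tag{3.8}
$$

We now choose the decay rate. Let $a_*$ be the first zero of $q'$ in $(a_0,\delta/2]$, or $a_*=\delta/2$ if there is none. Then $q'\ge0$ on $(a_0,a_*]$. We need three properties of the corresponding trajectories.

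*Positivity.* The polar angle of $(X,Y)\propto p(\varphi)$ obeys $\dot\varphi=b+a\sin2\varphi$. Thus $\dot\varphi\ge b$ on $[0,\pi/2]$ and $\dot\varphi\le b$ on $[\pi/2,\pi]$. The angle cannot cross $0$ or $\pi/2$ downwards, and it cannot reach $\pi$ in the time $T<\pi/(2b)$. Hence $X>0$ on $[0,T]$.

Let $(X_h,Y_h)$ be the value of the solution at $t=h$. Its values at $h\pm s$ are obtained by applying $e^{\mp as}(\cosh\kappa s\pm B\sinh(\kappa s)/\kappa)$. Multiplying out, we find
$$
Y\tilde Y=Y_h^2-bE\varsigma^2,\qquad W:=\tilde XY+\tilde YX=2X_hY_h+2aE\varsigma^2,\tag{3.9}
$$
where
$$
E=b(X_h^2+Y_h^2)+2aX_hY_h,\qquad \varsigma(t)=\frac{\sinh\kappa(h-t)}{\kappa}.
$$
The function $\varsigma$ is positive and strictly decreasing on $[0,h)$.

At $a=a_0$ we have $\varphi(h)=\pi/4$, so $Y_h>0$. If $Y_h$ vanished for some $a\in(a_0,a_*]$, then (3.9) and (3.8) would give $q'(a)<0$, which is false. By continuity, $Y_h>0$ for all these $a$.

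From now on $a=a_*$ and $\gamma=2a_*$. We have shown that $0<\varphi(t)\le\varphi(h)<\pi/2$ on $[0,h]$ and that $E>0$. On this interval, $Y\tilde Y$ is strictly increasing and $W\ge W(h)>0$.

*An integral estimate.* For $0\le t\le h$, define
$$
I(t)=-\int_0^tY\tilde Y\,dt',\qquad m(t)=\frac{W}{b(X^2+Y^2)}>0 .
$$
By (3.8), $I(h)\le0$, with equality unless $\gamma=\delta$. We claim that
$$
I(t)<m(t)Y(t)^2.\tag{3.10}
$$
If $Y(T)\ge0$, then $Y\tilde Y\ge0$ and the claim is obvious.

Otherwise $r>k$ by (3.7). The quantity $\tilde XX-\tilde YY$ is constant by (3.2), so
$$
X_h^2-Y_h^2=(r+k)X(0)^2+(r-k)Y(0)^2>0 .
$$
Thus $\varepsilon=\pi/2-\varphi(h)$ lies in $(0,\pi/4)$, and consequently $\varepsilon<\sin2\varepsilon$. Since $\dot\varphi\ge b$ up to $\varphi=\pi/2$, the amplitude $Y$ changes sign at a time $h+s_0$ with $s_0\le\varepsilon/b$. The product $Y\tilde Y$ is positive only for $t>h-s_0$, and it never exceeds $Y_h^2$. Hence
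$$
I(t)\le\int_t^hY\tilde Y\,dt'\le\frac{\varepsilon Y_h^2}{b}<\frac{Y_h^2\sin2\varepsilon}{b}=\frac{W(h)}b\cos^2\varphi(h)\le\frac{W(t)}b\cos^2\varphi(t)=mY^2 .
$$

*An auxiliary function.* The function $I$ is strictly concave, with $I(0)=0$ and $I(h)\le0$. There is therefore $t_1\in[0,h]$ such that $I>0$ on $(0,t_1)$, while $I<0$ and $\dot I<0$ on $(t_1,h)$. The second interval is nonempty only if $\gamma=\delta$. Set $N=2\max(I,0)$ and $R=\dot N+2Y\tilde Y$. Then
$$
\begin{gathered}
N(0)=N(h)=0,\\
0<N<2mY^2,\quad R=0\quad\text{on }(0,t_1),\\
N=0,\quad R>0\quad\text{on }(t_1,h).
\end{gathered}\tag{3.11}
$$

## 4 Success probability and the brachistochrone problem

We return to an arbitrary system (2.3) satisfying (3.1), keeping $X,Y,\gamma,q,k,r$ from Section 3. Let $U(t,t')$ be its propagator, and let $U=U(T,0)$. We shall show that
$$
\|U-k\|\le r.\tag{4.1}
$$
Locating gain and angle by discs centered on the real axis is the idea behind the scaled relative graph [16, 17]. Lagrangian bounds from quadratic constraints have been used in quantum control in [18]. Here we construct an explicit quadratic function that makes the bound exact.

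Take unit vectors $\xi,\zeta$. For $0\le t\le h$, put $\psi_1=U(t,0)\xi$ and $\psi_2=U(T,T-t)^\dagger\zeta$. Then
$$
\dot\psi_1=(J(t)-\Gamma)\psi_1,\qquad\dot\psi_2=(-J(T-t)-\Gamma)\psi_2 ,
$$
and $(\zeta,U\xi)=(\psi_2(h),\psi_1(h))$. Define
$$
x=\tfrac12(\psi_1+\psi_2),\qquad y=\tfrac12(\psi_1-\psi_2),\qquad u=\dot x+\Gamma x,\qquad v=\dot y+\Gamma y .
$$
Since $u+v=J(t)\psi_1$ and $u-v=-J(T-t)\psi_2$, we have
$$
(x,u)+(y,v)=0,\qquad K:=b^2(\|x\|^2+\|y\|^2)-\|u\|^2-\|v\|^2\ge0.\tag{4.2}
$$

With $f=\tilde X/X$, $g=\tilde Y/Y$, $\mu=N/Y^2$ and $\Delta=\Gamma-\gamma$, we introduce
$$
L(t)=f\|x\|^2-g\|y\|^2+\mu\,(y,\Delta y).
$$
We have $\|x\|^2-\|y\|^2=(\psi_1,\psi_2)$ and $\|x(0)\|^2+\|y(0)\|^2=1$. Equations (3.7) and (3.11) then give
$$
L(0)=k(\zeta,\xi)+r,\qquad L(h)=(\zeta,U\xi).\tag{4.3}
$$

Let us compute $\dot L$. From (3.2) and the definition of $m$,
$$
\dot f=-\frac{bW}{X^2}=-mb^2\Big(1+\frac{Y^2}{X^2}\Big),\qquad \dot g-2\gamma g=\frac{bW}{Y^2}=mb^2\Big(1+\frac{X^2}{Y^2}\Big).
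$$
Moreover, with $n=(\tilde XX-\tilde YY)/(X^2+Y^2)$,
$$
f=n+mb\frac YX,\qquad -g=n-mb\frac XY .
$$
In the derivative of the first two terms of $L$, the contributions containing $n$ cancel by (4.2). Writing $u_1=u-b(Y/X)x$ and $v_1=v+b(X/Y)y$ and completing the squares, we obtain
$$
\frac d{dt}\big(f\|x\|^2-g\|y\|^2\big)=-mK-m\|u_1\|^2-m\|v_1\|^2-2f(x,\Gamma x)+2g(y,\Delta y).
$$
For the third term, we use $\frac{d}{dt}(y/Y)=(v_1-\Delta y)/Y$ and the constancy of $\Gamma$:
$$
\frac d{dt}\big[\mu(y,\Delta y)\big]=\frac{\dot N}{Y^2}(y,\Delta y)+2\mu(\Delta y,v_1)-2\mu\|\Delta y\|^2 .
$$
Adding the two results and completing one more square yields
$$
\begin{aligned}
-\dot L={}&mK+m\|u_1\|^2+m\Big\|v_1-\frac\mu m\Delta y\Big\|^2\\
&+\mu\Big(2-\frac\mu m\Big)\|\Delta y\|^2+2f(x,\Gamma x)-\frac R{Y^2}(y,\Delta y).
\end{aligned}\tag{4.4}
$$

All six terms are nonnegative. For the first three this follows from $m>0$ and (4.2). For the fourth it follows from (3.11), and for the fifth from $f>0$ and $\Gamma\ge0$. The sixth is present only if $\gamma=\delta$, and then $R\ge0$ and $\Delta\le0$. Hence $L(h)\le L(0)$. By (4.3), $(\zeta,(U-k)\xi)\le r$ for all unit $\xi,\zeta$, which proves (4.1).

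Now consider a transfer, and let $\rho=\|U\psi_i\|$. Since $k>0$ and $(\psi_i,U\psi_i)\le\rho\cos\theta$, we get
$$
\rho^2-2k\rho\cos\theta+k^2\le\|(U-k)\psi_i\|^2\le r^2=q^2-2kq\cos\theta+k^2 .\tag{4.5}
$$
Since $q>k\cos\theta$ by (3.6), this forces $\rho\le q=q(a_*)$. Equality is achieved by the system (3.2), embedded so that $\psi_i=p(\varphi_0)$ and $\psi_f=p(\varphi_0+\theta)$. The bound applies in particular to (3.2) with any other admissible decay rate. Therefore $q(a_*)$ is the maximum of $q(a)$ on $[a_0,\delta/2]$.

Suppose next that $\rho=q$. Then (4.5) is an equality. For $\xi=\psi_i$ and $\zeta=(U-k)\psi_i/r$, all terms of (4.4) vanish. The last three give $\Gamma x=0$ and $\Delta y=0$, by (3.11). The second and third then give $x=Xe_1$ and $y=Ye_2$, with constant vectors satisfying $\Gamma e_1=0$ and $\Gamma e_2=\gamma e_2$.

The first relation in (4.2) gives $\|e_1\|=\|e_2\|$. Together with the normalization, this shows that $e_1,e_2$ are orthonormal. Finally,
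$$
J(t)(Xe_1+Ye_2)=b(Ye_1-Xe_2),\qquad J(T-t)(Xe_1-Ye_2)=-b(Ye_1+Xe_2).
$$
By (2.4), $Je_1=-be_2$ and $Je_2=be_1$ throughout $[0,T]$. This is the system (3.2).

There remains the endpoint $T=\tau(\delta)$. Here Theorem 1 and (3.1) force $\Gamma$ to have the eigenvalues $0$ and $\delta$ on the span of $\psi_i,\psi_f$. Thus $P=e^{-\delta T}$, which agrees with (3.5) at $D=1$. In the original variables, our result reads as follows.

**Theorem 2.** *Let $w(H_0(t))\le\omega$, $0\le\Gamma\le\delta$ and $\tau(\delta)\le T<\alpha/\omega$. In any dimension, the largest success probability of a transfer in time $T$ is*
$$
P_{\max}=\max_{0\le\gamma\le\delta,\ D_\gamma\ge1}e^{-\gamma T}\Big(D_\gamma+\sqrt{D_\gamma^2-1}\Big)^2,\tag{4.6}
$$
*where*
$$
D_\gamma=\cos\frac\alpha2\cos\frac{\Omega_\gamma T}2+\frac\omega{\Omega_\gamma}\sin\frac\alpha2\sin\frac{\Omega_\gamma T}2,\qquad\Omega_\gamma=\sqrt{\omega^2-\gamma^2}.
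$$
*The maximizing $\gamma$ is unique. In every optimal transfer, the span of $\psi_i,\psi_f$ is invariant under $H_0(t)$ and $\Gamma$. In a suitable orthonormal basis of this span, and up to a real multiple of the identity, the Hamiltonian is the constant matrix*
$$
\begin{pmatrix}0&\omega/2\\ \omega/2&-i\gamma\end{pmatrix}.
$$

The proofs of both bounds use only that the final angle is at least $\alpha/2$. They therefore extend to mixed states, with $\alpha/2$ the Bures angle. Indeed, $H\otimes1$ satisfies the same constraints as $H$, and the angle between purifications is at least the Bures angle [19].

We now consider some limiting cases, starting with strong loss. As $a\to\infty$, equation (3.5) gives
$$
q(a)=\cos\theta+\frac ba\Big(\sin\theta-\frac{bT}2\cos\theta\Big)+O(a^{-2}).
$$
The bracket is positive, so $q$ approaches its limit from above, and $q'$ must have a zero. Thus, for each $T$, there is a finite optimal decay rate, and allowing a larger $\delta$ brings no improvement.

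To study the spin-flip, let $\alpha=\pi$ and leave $\delta$ unrestricted. Put $\epsilon=\omega T/2<1$ and $\Lambda=\ln(1/\epsilon)$. Then $D=\epsilon\sinh(\ell)/\ell$ with $\ell=\kappa T$, and $D\ge1$ requires $\ell$ to be real with $\ell\ge\Lambda$. Since $aT\ge\ell$, we have $q\le2De^{-\ell}\le\epsilon/\ell$. Hence every spin-flip obeys
$$
P\le\frac{(\omega T/2)^2}{\ln^2(2/\omega T)}.\tag{4.7}
$$
For the choice $\ell=\Lambda+2\ln\Lambda$ and $\epsilon\to0$, we have $D\to\infty$ and $aT-\ell\to0$, so $q\sim\epsilon/\Lambda$. The bound (4.7) is therefore asymptotically attained.

The dissipative spin-flip of [10] starts in the decaying level and ends in the other one. With the latter stable, it corresponds to $D=1$, that is, to $a=a_0$. Since $q'(a_0+)=+\infty$, it is never the most probable flip of its duration when a larger decay rate is available. For small $T$, the condition $D=1$ gives $e^{-\ell}\sim\epsilon/(2\Lambda)$ and $P\sim\epsilon^2/(4\Lambda^2)$. The optimal flip is thus asymptotically four times as likely to succeed.

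We now compare Theorem 1 with the general speed limits. After subtracting a multiple of the identity, (2.2) gives $\|H\|\le(\omega+\delta)/2$. Bounding the instantaneous speed, as in [11, 14], then yields $T\ge\alpha/(\omega+\delta)$. The time (2.7) is strictly larger. For a spin-flip at the exceptional point, it is $2/\omega$ instead of $\pi/(2\omega)$. For $\delta\gg\omega$, it behaves as $(2/\delta)\ln(2\delta/\omega)$ instead of $\pi/\delta$, so the improvement is by an unbounded factor.

Theorem 1 also settles the static version of the problem of [14] for the trace and Hilbert–Schmidt norms. For time-dependent generators of norm one, the shortest time is $\alpha/2$ for every unitarily invariant norm [14]. For static $\Gamma$, and in particular for time-independent $H$, the answer depends on the norm.

* If the trace norm is at most one, then $w(H_0)\le1$ and $w(\Gamma)\le1$. The shortest time is $2\tan(\alpha/4)$. It is attained at the exceptional point, by $H=i|e_-\rangle\langle e_+|$.
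* If the Hilbert–Schmidt norm is at most one, then $w(H_0)^2+w(\Gamma)^2\le2$. The shortest time is the minimum of (2.7) over $\omega^2+\delta^2=2$. It is attained by (2.8), whose squared norm is $(\omega^2+\delta^2)/2$.

Both times exceed $\alpha/2$. Hence a time-dependent anti-Hermitian part, such as the rotating one of [14], is necessary to reach that value in these norms. This also shows that the constancy of $\Gamma$ cannot be dropped from Theorem 1.

## 5 Conclusion

In this paper, we solved the non-Hermitian quantum brachistochrone problem for static gain and loss, in arbitrary dimension and with an arbitrary drive of bounded spectral width. The shortest time is (2.7). For dissipative systems, the largest success probability at each time between this value and the Hermitian limit is (4.6). In both cases the optimal system is a two-level one with a constant Hamiltonian, so the reduction used in [9, 10] is justified under these constraints. Arbitrarily fast evolution remains possible, but a spin-flip in a short time $T$ succeeds with probability at most of order $(\omega T)^2/\ln^2(1/\omega T)$.

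Our constraints bound the Hermitian and anti-Hermitian parts separately. We have treated the eigenvalue constraint only for two levels. The largest success probability for a bounded time-dependent loss is not determined here. Neither is the optimum when the loss operator and the two states are all prescribed in advance, although Theorems 1 and 2 still provide bounds in that case.
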